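\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\dr}{\dim_{\mathrm{Rok}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\her}{\operatorname{her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\title[Nuclear dimension of Pimsner algebras]{Nuclear dimension of Pimsner algebras:\\ a bound independent of Rokhlin dimension}
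\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cH$ be a countably generated $C^*$-correspondence of finite Rokhlin dimension over a separable unital $C^*$-algebra $A$. We show that its Toeplitz--Pimsner and Cuntz--Pimsner algebras have nuclear dimension at most $6\dn(A)+19$. This removes the quasidiagonality hypothesis from a theorem of Brown, Tikuisis and Zelenberg, and it removes the Rokhlin dimension from their estimate. The towers need not commute. For an automorphism of finite Rokhlin dimension we obtain $\dn(A\rtimes\Z)\le 3\dn(A)+10$. We give applications to amalgamated free products, $\cZ$-stability and classification.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear dimension, the noncommutative covering dimension of Winter and Zacharias \cite{WZ}, provides the regularity hypothesis in the classification of simple nuclear $C^*$-algebras. One therefore wants to know which constructions keep it finite, and by how much they can raise it. For crossed products by $\Z$ the standard tool is the Rokhlin dimension of Hirshberg, Winter and Zacharias \cite{HWZ}. Brown, Tikuisis and Zelenberg adapted this notion to a countably generated correspondence $\cH$ over a separable unital $C^*$-algebra $A$. Their main result \cite[Theorem 1.1]{BTZ} is the estimate
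\begin{equation}\label{old}
\dn(\cT(\cH))+1\le 2(\dn(A)+1)(\dr(\cH)+1),
\end{equation}
under the following condition on certain algebras $D_p(\cH)$ acting on the truncated Fock modules $\cF_p(\cH)$.
\begin{itemize}
\item[(QD)] For each $p$, the ideal $\K(\cF_p(\cH))$ of $D_p(\cH)$ has a quasicentral approximate unit of projections.
\end{itemize}

This leaves two questions. The first, raised in \cite{BTZ}, is whether (QD) is needed. The algebra $D_p(\cH)$ is an iterated extension of length $p$, so the general extension estimate of \cite{WZ} gives a bound that grows with $p$. The sharper estimate of Evington, Faurot and Schafhauser \cite{EFS} requires fullness, which is not available here. Particular correspondences over commutative algebras have been treated in \cite{Adamo,Kettner}.

The second question is whether the factor $\dr(\cH)+1$ is needed. It already occurs for automorphisms in \cite{HWZ}, and it persists in the generalizations \cite{SWZ,CFW}. It is known to be avoidable for homeomorphisms \cite{HW}, for automorphisms with \emph{commuting} towers (Vaidyanathan \cite{V} shows that three towers then suffice), and when the resulting algebra has no elementary subquotients \cite{O1}.

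We show that neither the hypothesis nor the factor is needed.

\begin{thm}\label{main}
Let $\cH$ be a countably generated correspondence over a separable unital $C^*$-algebra $A$, and suppose that $n=\dn(A)$ and $d=\dr(\cH)$ are finite. Then
\[
\dn(\cO(\cH))\le\dn(\cT(\cH))\le\min\{\,6n+19,\ 4(n+2)(d+1)-1\,\}.
\]
If (QD) holds, the right-hand side can be replaced by
\[
\min\{\,3n+10,\ 2(n+1)(d+1)-1\,\}.
\]
\end{thm}

In particular, $\dn(A\rtimes_\alpha\Z)\le 3\dn(A)+10$ for every automorphism $\alpha$ of finite Rokhlin dimension. To our knowledge, a bound in terms of $\dn(A)$ alone is new even in this case. We do not expect the constants to be optimal, and without (QD) we do not recover the exact constant of \eqref{old} for small $d$. Linear growth in $n$ is unavoidable, however: if $\cH$ is finitely generated projective, then $A$ is a corner of $\cT(\cH)$.

\begin{cor}[Corollaries \ref{dimone} and \ref{classif}]
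Let $A$ and $\cH$ be as in Theorem \ref{main}. If $A$ has no elementary subquotients, then $\cT(\cH)$ and $\cO(\cH)$ have nuclear dimension at most one. If $A$ is simple and satisfies the UCT, then $\cO(\cH)$ is classifiable.
\end{cor}

The proof of Theorem \ref{main} has two main steps. The first shows that for \emph{every} correspondence, the crossed product of $\cT(\cH)$ by the gauge action has nuclear dimension at most $2n+3$. The extensions involved split, and this lets us choose cut-offs for which only consecutive layers overlap. The method of \cite{HWZ,BTZ} then gives the bounds involving $d$. In the second step we use the finiteness just obtained to replace the $d+1$ given towers by three commuting towers together with a central order zero image of the Jiang--Su algebra $\cZ$. Where the given towers commute, their number can be reduced by a marker argument. Where they do not, their commutators produce enough central sequences to accommodate $\cZ$.

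The second step uses two recent preprints of OpenAI \cite{O1,O2}; the statements we need are Theorems \ref{thmO1} and \ref{thmO2}. The bound $4(n+2)(d+1)-1$, and hence the removal of (QD), does not depend on them.

Section \ref{prelim} collects background. Section \ref{towers} introduces towers for circle actions and proves the marker lemma. Section \ref{gauge} contains the first step, and Section \ref{heavy} contains the second, ending with the proof of Theorem \ref{main}. Applications are in Section \ref{apps}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and terminology}
We write $|x|=(x^*x)^{1/2}$, and $x\approx_\epsilon y$ for $\|x-y\|\le\epsilon$. The hereditary subalgebra generated by $a\ge0$ is $\her(a)$. The commutator ideal $[D,D]$ of a $C^*$-algebra $D$ is the intersection of the kernels of its characters. We put $B_\infty=\ell^\infty(\mathbb N,B)/c_0(\mathbb N,B)$.

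We use two standard devices. By a \emph{diagonal argument} we mean the following fact: if countably many norm relations in countably many bounded variables can be satisfied in $\prod B_\nu/\bigoplus B_\nu$ up to arbitrarily small error, finitely many at a time, then they can all be satisfied exactly. By \emph{reindexing} we mean applying an endomorphism of $B_\infty$ given by passing to a subsequence. Such a map fixes $B$ and preserves $D_\infty$ for each subalgebra $D\subset B$. If $S\subset B_\infty\cap D'$ and $S_1\subset D_\infty$ are separable, a sufficiently sparse subsequence moves $S$ into the commutant of $S_1$.

\subsection{Order zero maps and nuclear dimension}
All order zero maps are completely positive and contractive (c.p.c.). By \cite{WZ0}, an order zero map $\phi$ on a unital algebra $D$ has the form $\phi(1)\pi(\cdot)$ for a supporting $*$-homomorphism $\pi$ commuting with $\phi(1)$. Thus $\phi(a)\phi(b)=\phi(1)\phi(ab)$ and $|\phi(a)|=\phi(|a|)$. The composite of $\phi$ with a character is zero or a multiple of a character, so
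\begin{equation}\label{comm}
\phi([D,D])\subset[E,E]\quad\text{for every order zero map }\phi:D\to E.
\end{equation}
Order zero maps on $D$ correspond to $*$-homomorphisms on $C_0((0,1],D)$. Those with commuting ranges multiply to give an order zero map on the maximal tensor product. Those with finite-dimensional domain lift along quotient maps.

Recall that $\dn(C)\le M$ if the identity of $C$ is a point-norm limit of maps $\sum_{i=0}^M\phi_i\psi_i$, where $\psi_i:C\to L_i$ is c.p.c., $L_i$ is finite-dimensional and $\phi_i:L_i\to C$ has order zero. The indices $i$ are called colours. Nuclear dimension does not increase under quotients, hereditary subalgebras, stabilization, direct sums or inductive limits, and $\dn(E)\le\dn(I)+\dn(E/I)+1$ for an ideal $I$ \cite[Section 2]{WZ}. Composing approximations and lifting order zero maps gives the usual criterion (compare \cite[Lemma 2.3]{BTZ}).

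\begin{lem}\label{criterion}
Suppose that the inclusion $B\to B_\infty$ is a point-norm limit of finite sums $\sum_c\rho_c\Gamma_c$, where $\Gamma_c:B\to E_c$ is c.p.c., $\rho_c:E_c\to B_\infty$ has order zero, and $\sum_c(\dn(E_c)+1)\le M+1$. Then $\dn(B)\le M$.
\end{lem}

By Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv}, if completely positive maps $\Lambda_i$ add up to a unital inclusion of $C^*$-algebras, then
\begin{equation}\label{RN}
\Lambda_i(a)=\Lambda_i(1)a=a\Lambda_i(1).
\end{equation}
By \cite[Proposition 3.2]{WZ}, the maps $\psi_i$ in the definition of nuclear dimension can be taken asymptotically order zero. Combining this with \eqref{RN} in $C_\infty$ gives the next statement.

\begin{lem}\label{good}
Let $C$ be separable and unital with $\dn(C)\le M$. Given a finite set $\cG\subset C$ and $\epsilon>0$, one can choose $(\psi_i,\phi_i)_{i=0}^M$ as above so that, for $a,b\in\cG$,
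\begin{gather*}
\textstyle\sum_i\phi_i\psi_i(a)\approx_\epsilon a,\qquad \psi_i(a)\psi_i(b)\approx_\epsilon\psi_i(1)\psi_i(ab),\\
\phi_i\psi_i(1)\,a\approx_\epsilon\phi_i\psi_i(a)\approx_\epsilon a\,\phi_i\psi_i(1).
\end{gather*}
\end{lem}

The following variant of Ostrand's colouring argument \cite{Os} is probably known.

\begin{lem}\label{additive}
Let $Y$ be a compact metric space with a continuous finite-to-one map into $[0,1]^q$. Then $\dn(C(Y)\otimes E)\le\dn(E)+q$ for every $C^*$-algebra $E$.
\end{lem}

\begin{proof}
Let $n=\dn(E)<\infty$. We claim that there are $n+1$ finite partitions of unity $(\eta_{i,\lambda})_\lambda$ on $Y$, $0\le i\le n$, with arbitrarily small supports, and a colouring of the pairs $(i,\lambda)$ by $n+q+1$ colours in which distinct pairs of equal colour have disjoint supports.

For $Y=[0,1]$, choose disjoint, sufficiently dense finite sets $S_0,\dots,S_n$. Take the $i$th partition subordinate to the components of $[0,1]\setminus S_i$, coloured $i$, together with short intervals around the points of $S_i$, coloured $n+1$. All the short intervals can be made disjoint. To pass from $[0,1]^q$ to $[0,1]^{q+1}$, apply the interval case with $n+q$ in place of $n$. Multiply each function of colour $c$ on $[0,1]^q$ by the members of the $c$th partition of $[0,1]$, and give each product the colour of its second factor. For general $Y$, compactness shows that the preimage of a sufficiently small closed subset of $[0,1]^q$ is a finite disjoint union of small closed sets. So we may pull back the partitions and split their members. This proves the claim.

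Choose points $y_{i,\lambda}$ in the supports, and an approximation $(\psi_i,\phi_i)_{i=0}^n$ for $E$. The maps
\[
a\mapsto\big(\psi_i(a(y_{i,\lambda}))\big)_{i,\lambda},\qquad (z_{i,\lambda})\mapsto\sum_{i,\lambda}\eta_{i,\lambda}\otimes\phi_i(z_{i,\lambda})
\]
form an approximation for $C(Y,E)$ with $n+q+1$ colours.
\end{proof}

\subsection{The Jiang--Su algebra}

\begin{thm}[\cite{O1}]\label{thmO1}
Let $B$ be separable and nuclear. Then $\dn(B\otimes\cZ)\le1$. If $\dn(B)<\infty$ and $B$ has no nonzero elementary ideal subquotient, then $B\cong B\otimes\cZ$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{O2}}]\label{thmO2}
If $U$ is a nonzero unital $C^*$-algebra without characters, then the dimension drop algebra $I(2,3)$ maps unitally into some finite maximal tensor power of $U$. A separable unital $C^*$-algebra $B$ is $\cZ$-stable if and only if $B_\omega\cap B'$ has no characters, where $\omega$ is a free ultrafilter.
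\end{thm}

The algebra $I(2,3)^{\otimes\infty}$ is $\cZ$-stable by \cite[Theorem 1.1]{DT}. Hence, for $U$ as above, $\cZ$ embeds unitally in the infinite maximal tensor power of $U$.

\subsection{Correspondences and Pimsner algebras}
From now on $A$ is separable and unital, and $\cH$ is a countably generated Hilbert $A$-module with a unital injective left action of $A$, as in \cite{BTZ}. Put $\cH^{\otimes0}=A$ and $\cF_p(\cH)=\bigoplus_{j<p}\cH^{\otimes j}$. We write $l(x)=j$ for $x\in\cH^{\otimes j}$, and $e_{x,y}$ for the operator $z\mapsto x\langle y,z\rangle$. Kasparov's stabilization theorem makes $\K(\cF_p(\cH))$ a hereditary subalgebra of $A\otimes\K$, so its nuclear dimension is at most $\dn(A)$. The algebra $D_p(\cH)$ in (QD) is the closed span of the operators $e_{x,y}\otimes1_{\cH^{\otimes k}}$ with $\max\{l(x),l(y)\}+k<p$.

The Toeplitz--Pimsner algebra $\cT(\cH)$ is generated by $A$ and the creation operators $T_x$ on the full Fock module. It is the closed span of the elements $T_xT_y^*$, and it carries the gauge action $\gamma_z(T_xT_y^*)=z^{l(x)-l(y)}T_xT_y^*$ of $\T$. The Cuntz--Pimsner algebra $\cO(\cH)$ is a quotient of $\cT(\cH)$.

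\section{Rokhlin towers for circle actions}\label{towers}

Let $B$ be a separable unital $C^*$-algebra with an action $\gamma$ of $\T$. Its spectral subspaces are $B^{(r)}=\{b:\gamma_z(b)=z^rb\text{ for all }z\}$. Put
\[
F=B_\infty\cap B',\qquad F_0=(B^{(0)})_\infty\cap B'.
\]

\begin{definition}
A \emph{tower of height $p$} is a family $(f_k)_{k\in\Z/p}$ of pairwise orthogonal positive contractions in $(B^{(0)})_\infty$ such that
\begin{equation}\label{tower}
bf_k=f_{k+r}b\qquad(r\in\Z,\ b\in B^{(r)},\ k\in\Z/p).
\end{equation}
Its \emph{weight} is $\sum_kf_k\in F_0$. We say that $(B,\gamma)$ has property $(\mathrm R_d)$ if for every $p$ there are $d+1$ towers of height $p$ with total weight $1$.
\end{definition}

By \cite[Definition 3.1]{BTZ}, $\dr(\cH)\le d$ means that for every $p$ there are positive contractions $f^i_k\in A_\infty\cap A'$ ($0\le i\le d$, $k\in\Z/p$), orthogonal for fixed $i$, with sum $1$, and with $x\cdot f^i_k=f^i_{k+1}\cdot x$ for $x\in\cH$. Then $T_xf^i_k=f^i_{k+1}T_x$, and taking adjoints and products gives \eqref{tower}. So $\cT(\cH)$ has $(\mathrm R_d)$.

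For a finite interval $J\subset\Z$, let
\[
C_J=\sum_{i,j\in J}B^{(i-j)}\otimes e_{ij}\subset M_J(B).
\]
These algebras are corners of their inductive limit, which is $B\rtimes_\gamma\T$. Thus $\dn(B\rtimes_\gamma\T)=\sup_J\dn(C_J)$. Compressing the operator of multiplication by $z\mapsto\gamma_z(b)$ to the Fourier modes in $J$ gives a unital completely positive map $\delta_J:B\to C_J$ with
\[
\delta_J(b)=\sum_{j,\,j+r\in J}b\otimes e_{j+r,j}\qquad(b\in B^{(r)}).
\]

We also need a commutative notion of tower whose shape can vary from point to point.

\begin{definition}
Let $\tau$ be a homeomorphism of a compact metrizable space $Y$. An \emph{$\epsilon$-ladder} is a sequence $(g_j)_{j\in\Z}$ of pairwise orthogonal positive contractions in $C(Y)$, only finitely many of them nonzero, with $g_j\circ\tau^{-1}\approx_\epsilon g_{j+1}$ for all $j$. Its \emph{weight} is $\sum_jg_j$.
\end{definition}

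The next lemma is a quantitative relative of Vaidyanathan's theorem \cite{V}. Its proof combines a marker construction of the kind used in \cite{Sz} with the stopping time function of Lindenstrauss \cite{Lind}.

\begin{lem}\label{marker}
Let $q,\ell\ge1$, let $p\ge2^q(4\ell+1)$, and suppose that $\tau^p=\mathrm{id}$. Let $h_1,\dots,h_q\in C(Y)_+$ satisfy $h_i\cdot(h_i\circ\tau^j)=0$ for $0<j<p$, and suppose that every orbit contains a point where some $h_i$ is nonzero. Then there are three $1/\ell$-ladders with total weight $1$.
\end{lem}

\begin{proof}
Every orbit has exactly $p$ points. For small $\eta>0$, every orbit meets one of the closed sets $K_i=\{h_i\ge\eta\}$, and it meets each of them at most once. Call a set \emph{separated} if it is disjoint from its images under $\tau,\dots,\tau^{2\ell}$.

We construct closed separated sets $W_0=\emptyset,W_1,\dots,W_q$ such that $W_i$ meets every orbit that meets $K_1\cup\dots\cup K_i$, and meets each orbit in fewer than $2^i$ points. Given $W_i$, consider the open sets
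\[
O_a=\{y:\tau^{a(4\ell+1)+j}y\notin W_i\text{ for }|j|\le2\ell\},\qquad 1\le a\le2^i.
\]
The $2^i$ windows of exponents are disjoint modulo $p$, so the $O_a$ cover $Y$. Write $K_{i+1}$ as a union of closed sets $K_{i+1,a}\subset O_a$. Then
\[
W_{i+1}=W_i\cup\bigcup_a\tau^{a(4\ell+1)}K_{i+1,a}
\]
has the required properties.

Choose a separated open neighbourhood $V$ of $W_q$. Choose continuous $\rho,\chi:Y\to[0,1]$ supported in $V$, with $\rho=1$ on $W_q$ and $\chi=1$ on the support of $\rho$. The sum
\[
t(y)=\sum_{j\ge0}\prod_{i=0}^j\big(1-\rho(\tau^{-i}y)\big)
\]
has no nonzero terms with $j\ge p$, and $t(\tau y)=(1-\rho(\tau y))(t(y)+1)$. With $\zeta(u)=(1-2|u|)_+$, define
\begin{gather*}
g^0_j=(1-|j|/\ell)_+\,\chi\circ\tau^{-j},\qquad\beta=\sum_jg_j^0,\\
g^1_j=(1-\beta)\,\zeta(t-j),\qquad g^2_j=(1-\beta)\,\zeta(t-j-\tfrac12).
\end{gather*}
Each sequence is orthogonal, and the total sum is $1$. Since $V$ is separated, $(g_j^0)$ is a $1/\ell$-ladder and $\|\beta\circ\tau-\beta\|\le1/\ell$. Let $c\in\{1,2\}$ and $y\in Y$. If $\rho(\tau y)=0$, then $t(\tau y)=t(y)+1$. Otherwise $\beta(\tau y)=1$, and so $1-\beta(y)\le1/\ell$. In both cases $|g^c_{j+1}(\tau y)-g^c_j(y)|\le1/\ell$.
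\end{proof}

\section{Nuclear dimension of the gauge crossed product}\label{gauge}

No Rokhlin hypothesis is made in this section. As in the extension estimate of \cite{WZ}, we cut with quasicentral approximate units. The new point is that the bound does not depend on the number of layers.

\begin{prop}\label{layers}
Let $E_0,\dots,E_p$ be separable $C^*$-subalgebras of a unital $C^*$-algebra, with $1\in E_0$ and $\cspan\,E_iE_j=E_j$ for $i\le j$. If $\dn(E_j)\le n$ for all $j$, then $E=E_0+\dots+E_p$ is a $C^*$-algebra and $\dn(E)\le2n+3$.
\end{prop}

\begin{proof}
Embed $E_j$ in the $(p+1)$-fold direct sum of the ambient algebra by $x\mapsto(0,\dots,0,x,\dots,x)$, with $j$ zeros. The images satisfy the same hypotheses. Their sum is direct and closed, and the last coordinate maps it onto $E$. We may therefore assume that each $x\in E$ is uniquely a sum $\sum_ix_i$ with $x_i\in E_i$, and that $x\mapsto x_{\le j}=x_0+\dots+x_j$ is a $*$-homomorphism.

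Put $E_{p+1}=0$. For $0\le j\le p$, the ideal $E_{j+1}$ of $E_0+\dots+E_{j+1}$ has a quasicentral approximate unit. By hypothesis it also acts as an approximate unit on each $E_i$ with $i>j$. In particular, it is asymptotically central in $E$.

Fix a finite set $\cG\subset E$ and $\eta>0$. Let $f(t)=\min\{2t,1\}$ and $g(t)=(2t-1)_+$, so that $fg=g$ on $[0,1]$. Starting from $u_0=1$, we shall choose positive contractions $k_{j+1}\in E_{j+1}$ and set
\[
u_{j+1}=g(u_j)^{1/2}k_{j+1}g(u_j)^{1/2}\in E_{j+1},\qquad w_j=f(u_j)-f(u_{j+1})\qquad(0\le j\le p).
\]
Whatever the choices, $\her(u_{j+1})\subset\her(u_j)$ and $f(u_j)$ acts as a unit on $\her(u_{j+1})$. Since $u_{p+1}=0$, it follows that
\begin{equation}\label{orth}
w_j\ge0,\qquad\sum_jw_j=1,\qquad w_iw_j=0\quad\text{if }|i-j|\ge2.
\end{equation}

Suppose that $u_j$ has been defined. Consider the positive contraction
\[
G\in C([0,1],E_j),\qquad G(t)=f(u_j)-f(t\,g(u_j)).
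\]
The hereditary subalgebra $H_j$ that it generates in $C([0,1],E_j)$ has nuclear dimension at most $n+1$, by Lemma \ref{additive}. The map $x\mapsto G^{1/2}x_{\le j}G^{1/2}$ is c.p.c.\ from $E$ to $H_j$. So it is approximated within $\eta$ on $\cG$ by a sum $\sum_{c=0}^{n+1}\phi'_{j,c}\psi_{j,c}$, where $\psi_{j,c}:E\to L_{j,c}$ is c.p.c., $L_{j,c}$ is finite-dimensional, and $\phi'_{j,c}:L_{j,c}\to H_j$ has order zero.

Let $k=(k^{(\nu)})_\nu\in E_\infty\cap E'$ be given by the approximate unit of $E_{j+1}$ above. There is a $*$-homomorphism $\sigma:C([0,1],E)\to E_\infty$ with $\sigma(h\otimes x)=h(k)x$. The element $\sigma(G)$ is represented by
\[
w^{(\nu)}=f(u_j)-f\big(g(u_j)^{1/2}k^{(\nu)}g(u_j)^{1/2}\big).
\]
Hence $\sigma(H_j)\subset\prod_\nu\her(w^{(\nu)})/\bigoplus_\nu\her(w^{(\nu)})$. Lift each $\sigma\phi'_{j,c}$ to an order zero map into $\prod_\nu\her(w^{(\nu)})$, and take $k_{j+1}=k^{(\nu)}$ for a large $\nu$. This gives order zero maps $\phi_{j,c}:L_{j,c}\to\her(w_j)$ with
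\begin{equation}\label{piece}
\sum_{c=0}^{n+1}\phi_{j,c}\psi_{j,c}(x)\approx_{2\eta}w_j^{1/2}x_{\le j}w_j^{1/2}\qquad(x\in\cG).
\end{equation}
We also arrange, for $x\in\cG$, that $\|[k_{j+1},x_i]\|\le\eta$ for all $i$ and that $k_{j+1}x_i\approx_\eta x_i$ for $i>j$. This completes the recursion.

Now let $\eta\to0$, keeping $p$ and $\cG$ fixed. By induction on $j$ and functional calculus, for $x\in\cG$ we have $[u_j,x_i]\to0$ for all $i$, and $u_jx_i\to x_i$ for $i\ge j$. Thus $[w_j,x_i]\to0$ for all $i$, and $w_jx_i\to0$ for $i>j$. Therefore
\[
\sum_jw_j^{1/2}x_{\le j}w_j^{1/2}\longrightarrow x.
\]
By \eqref{piece}, the map $\sum_{j,c}\phi_{j,c}\psi_{j,c}$ approximates the identity on $\cG$. By \eqref{orth}, the maps $\phi_{j,c}$ with $c$ fixed and $j$ of fixed parity have orthogonal ranges, so they form a single order zero map. We have used $2(n+2)$ colours.
\end{proof}

\begin{thm}\label{core}
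For every $\cH$ we have $\dn(\cT(\cH)\rtimes_\gamma\T)\le2\dn(A)+3$. If (QD) holds, then $\dn(\cT(\cH)\rtimes_\gamma\T)\le\dn(A)$.
\end{thm}

\begin{proof}
Let $B=\cT(\cH)$ and $n=\dn(A)$. Let $C_-$ be the closed union of the algebras $C_{[-p,0]}$. Every $C_J$ is isomorphic to a corner of $C_-$, so it suffices to bound $\dn(C_-)$. For $j\ge0$ put
\[
K_j=\cspan\{T_xT_y^*\otimes e_{l(x)-j,\,l(y)-j}:\ l(x),l(y)\le j\}.
\]
The map $x\mapsto T_x\otimes e_{l(x)-j,-j}$ preserves inner products, so $K_j\cong\K(\cF_{j+1}(\cH))$. For $i\le j$, the relations between creation operators show that $K_iK_j\subset K_j$. More precisely, the generator of $K_i$ indexed by $x,y$ multiplies $K_j$ as the operator $e_{x,y}\otimes1_{\cH^{\otimes(j-i)}}\in D_{j+1}(\cH)$ does. If $a,b\le0$ and $a-b=l(x)-l(y)$, then $T_xT_y^*\otimes e_{ab}\in K_{l(x)-a}$. Hence
\begin{equation}\label{union}
C_-=\overline{\bigcup_p\,(K_0+\dots+K_p)}.
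\end{equation}

Fix $p$. For $0\le j\le p$ let
\[
q_j=\sum_{-p\le a<-j}1\otimes e_{aa},\qquad E_j=K_j\oplus\mathbb Cq_j.
\]
Then $E_0$ contains the unit of $C_{[-p,0]}$, $\dn(E_j)\le n$, and $\sum_jE_j=\sum_jK_j$. For $i\le j$ we have $E_iE_j\subset E_j$ and $q_iq_j=q_j$. To see that $E_iE_j$ has dense span, let $z$ be the generator of $K_j$ indexed by $x,y$, and put $a=l(x)-j$. If $a<-i$, then $q_iz=z$. Otherwise $r=a+i$ satisfies $0\le r\le\min\{i,l(x)\}$, and $K_i$ contains
\[
\cspan\{T_uT_v^*:l(u)=l(v)=r\}\otimes e_{aa}.
\]
An approximate unit of this algebra acts as a left approximate identity on $z$. So Proposition \ref{layers} applies, and \eqref{union} gives $\dn(C_-)\le2n+3$.

If (QD) holds, then the ideal $K_p$ of $K_0+\dots+K_p$ has a quasicentral approximate unit of projections. The nuclear dimension of such an extension is the maximum of those of the ideal and the quotient \cite[Proposition 2.4]{BTZ}. Induction on $p$, as in \cite[Lemma 4.1]{BTZ}, gives $\dn(K_0+\dots+K_p)\le n$.
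\end{proof}

\begin{example}
Condition (QD) fails in simple situations. Let $A=C(\T)$ and $\cH=C_0(\T\setminus\{1\})$, with the left action twisted by an irrational rotation. Rokhlin towers for the rotation \cite{HWZ} are also towers for $\cH$, so $\dr(\cH)<\infty$. But $\K(\cF_2(\cH))=\{a\in C(\T,M_2):a(1)\in\mathbb Ce_{11}\}$. Its projections have rank at most one everywhere, so they cannot form an approximate unit.
\end{example}

\section{Nuclear dimension of Toeplitz--Pimsner and Cuntz--Pimsner algebras}\label{heavy}

Throughout this section, $B$ is a separable unital $C^*$-algebra with a circle action satisfying $(\mathrm R_d)$, and $m=\dn(B\rtimes_\gamma\T)$ is finite.

\subsection{Incoming maps}
We adapt the row vector construction of \cite{HWZ,BTZ} to ladders. Let $Y_{q,p}$ be the join of $q+1$ copies of $\Z/p$. It consists of the arrays $(y^i_k)_{0\le i\le q,\,k\in\Z/p}$ of nonnegative numbers with sum $1$ and with at most one nonzero entry for each $i$. We regard the $y^i_k$ as coordinate functions and define $\tau$ by $y^i_k\circ\tau^{-1}=y^i_{k+1}$. The map $y\mapsto(\sum_ky^i_k)_{i=1}^q$ into $[0,1]^q$ is finite-to-one.

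\begin{lem}\label{incoming}
Let $f^0,\dots,f^q$ be towers of height $p$ whose entries all commute and whose total weight $w$ is a contraction. Let $(g^c_j)_j$ be finitely many $\epsilon$-ladders on $Y_{q,p}$, indexed by $1\le c\le N$, with total weight $1$. Then there are $C^*$-algebras $E_c$ with $\dn(E_c)\le m+q$, c.p.c.\ maps $\Gamma_c:B\to E_c$, and order zero maps $\rho_c:E_c\to B_\infty$, such that
\[
\Big\|\sum_c\rho_c\Gamma_c(b)-wb\Big\|\le N\sqrt{|r|\epsilon}\,\|b\|\qquad(b\in B^{(r)}).
\]
\end{lem}

\begin{proof}
Write $Y=Y_{q,p}$. We may assume $w\ne0$. The element $w$ is central in $D=C^*(B,\{f^i_k\})$. Let $\mathcal M$ be the multiplier algebra of $\overline{wD}$, and let $\bar b$ denote the image of $b\in B$ in $\mathcal M$. Multiplication by $w$ is an injective order zero map $\mathcal M\to B_\infty$. Since $f^i_k\le w$, the elements $f^i_k(w+\eta)^{-1}$ converge strictly in $\mathcal M$ as $\eta\to0$. The limits commute, are orthogonal for fixed $i$, have sum $1$, and satisfy \eqref{tower}. Sending the coordinate functions to them defines a unital $*$-homomorphism $\mu:C(Y)\to\mathcal M$ with
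\[
\bar b\,\mu(a)=\mu(a\circ\tau^{-r})\,\bar b\qquad(b\in B^{(r)}).
\]

Fix $c$ and write $g_j=g_j^c$. Let $J$ be a finite interval containing all $j$ with $g_j\ne0$. By the last relation,
\[
\pi(a\otimes z)=\diag\big(\mu(a\circ\tau^{-j})\big)_{j\in J}\,\bar z
\]
defines a $*$-homomorphism $\pi:C(Y)\otimes C_J\to M_J(\mathcal M)$. Put $g=\sum_j(g_j\circ\tau^j)\otimes e_{jj}$ and $E_c=\her(g)\subset C(Y)\otimes C_J$. Lemma \ref{additive} gives $\dn(E_c)\le m+q$.

The row $R=(\mu(g_j)^{1/2})_{j\in J}$ satisfies $R^*R=\pi(g)$. By polar decomposition, $g^{1/2}zg^{1/2}\mapsto R\pi(z)R^*$ extends to a $*$-homomorphism $E_c\to\mathcal M$. Let $\rho_c$ be its product with $w$, and let $\Gamma_c(b)=g^{1/2}(1\otimes\delta_J(b))g^{1/2}$. For $b\in B^{(r)}$,
\[
\rho_c\Gamma_c(b)=w\sum_j\mu(g_{j+r})^{1/2}\,\bar b\,\mu(g_j)^{1/2}
=w\,\mu\Big(\sum_jg_{j+r}^{1/2}\,(g_j\circ\tau^{-r})^{1/2}\Big)\bar b.
\]
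By orthogonality, the function in parentheses is within $\sqrt{|r|\epsilon}$ of $\sum_jg_j$. Now sum over $c$.
\end{proof}

\begin{cor}\label{linear}
$\dn(B)\le2(m+1)(d+1)-1$.
\end{cor}

\begin{proof}
On $Y_{0,2\ell}$, the sequences $(1-|j|/\ell)_+\,y^0_j$ and $(1-|j|/\ell)_+\,y^0_{j+\ell}$ are $1/\ell$-ladders with total weight $1$. Take $d+1$ towers of height $2\ell$ with total weight $1$, and apply Lemma \ref{incoming} to each one separately. The spaces $B^{(r)}$ have dense span, so letting $\ell\to\infty$ verifies the hypothesis of Lemma \ref{criterion}.
\end{proof}

\subsection{Square-zero elements in the central sequence algebra}

\begin{definition}
Let $s$ be a positive contraction in a $C^*$-algebra $D$. A \emph{$\kappa$-cover} of $s$ in $D$ consists of contractions $x_1,\dots,x_\kappa\in D$ with
\[
x_j^2=0,\qquad[\,|x_j|,s\,]=0,\qquad s\le\sum_j\big(|x_j|+|x_j^*|\big).
\]
\end{definition}

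We shall show that a single $\kappa$ works for all positive contractions in $[F,F]$. The idea of building central sequences from two nested finite-dimensional approximations is taken from Robert and Tikuisis \cite{RT}, who build on work of Winter. To obtain $[\,|x_j|,s\,]=0$ we use Lin's theorem \cite{Lin} in the following form: if the $R_\nu$ are finite-dimensional, two commuting self-adjoint elements of $\prod R_\nu/\bigoplus R_\nu$ have commuting self-adjoint lifts.

\begin{lem}\label{matrixcover}
Let $Q=\prod Q_\nu/\bigoplus Q_\nu$ with each $Q_\nu$ finite-dimensional. Let $C\subset Q$ be a separable $C^*$-subalgebra with $1\in C$ and $\dn(C)\le M$. Every positive contraction $s$ in the commutator ideal of $Q\cap C'$ has a $4(M+1)$-cover in $Q\cap C'$.
\end{lem}

\begin{proof}
Fix a finite set of contractions $\cG\subset C$ containing $1$, a number $\epsilon>0$, and an integer $N\ge1$. Take an approximation as in Lemma \ref{good}. We construct four elements for each colour. Fix a colour, with maps $\psi:C\to L$ and $\phi:L\to C$, and put $t=\phi(1)$ and $h=\phi\psi(1)$.

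Lift $\phi$ to order zero maps $L\to Q_\nu$, with supporting homomorphisms $\pi_\nu$. These induce $\pi:L\to Q$ with $\phi=t\pi(\cdot)$. Let
\[
R_\nu=\pi_\nu(1)Q_\nu\pi_\nu(1)\cap\pi_\nu(L)',\qquad R=\textstyle\prod R_\nu/\bigoplus R_\nu.
\]
Averaging over the unitary group of $L$ shows that $R=\pi(1)Q\pi(1)\cap\pi(L)'$. For $z\in Q\cap C'$ and $a\in L$ we have $tz\pi(a)=z\phi(a)=\phi(a)z=\pi(a)tz$. Hence $tz\in R$. By Lin's theorem, $t$ and $ts$ lift to commuting positive contractions $t_\nu,r_\nu\in R_\nu$. Choose a maximal abelian subalgebra $\Delta_\nu\subset R_\nu$ containing both.

For $0\le j\le N$, let $q_{j,\nu}\in\Delta_\nu$ be the spectral projection of $t_\nu$ for the interval $(\frac{j-1}N,\frac{j+1}N)$. Let $p_{j,\nu}\in\Delta_\nu$ be the unit of the sum of the noncommutative simple summands of $q_{j,\nu}R_\nu q_{j,\nu}$. Write $q_j,p_j$ for the resulting commuting projections in $R$, and $P=\bigvee_jp_j$. Put $\zeta_j(u)=(1-|Nu-j|)_+$. Then $z\mapsto\zeta_j(t)tz$ is an order zero map from $Q\cap C'$ to $q_jRq_j$. In the latter algebra, $q_j-p_j$ is the unit of an abelian direct summand. So \eqref{comm} gives $(q_j-p_j)\zeta_j(t)ts=0$. Summing over $j$, we obtain
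\begin{equation}\label{support}
Pts=ts.
\end{equation}

In each simple summand of $p_{j,\nu}R_\nu p_{j,\nu}$, choose matrix units whose diagonal lies in $\Delta_\nu$, and form the two partial isometries
\[
e_{12}+e_{34}+\cdots\qquad\text{and}\qquad e_{23}+e_{45}+\cdots.
\]
Add up those of the same kind over all summands and over all $j$ of the same parity. This yields four square-zero partial isometries $v\in R$ with
\[
\|[v,t]\|\le2/N,\qquad P\le\sum_v(v^*v+vv^*).
\]
The projections $P$, $v^*v$ and $vv^*$ commute with $t$, $ts$ and $\pi(L)$. So they commute with $h=t\pi(\psi(1))$ and with $hs$. By \eqref{support},
\begin{equation}\label{onecolour}
hs=PhsP\le hP\le\sum_vh(v^*v+vv^*).
\end{equation}

Put $x=vh$. Then $|x|=hv^*v$ commutes with $s$. Since $\|[v,\phi(a)]\|\le2\|a\|/N$ for $a\in L$, we have $\|x^2\|\le2/N$ and $|x^*|=vhv^*\approx_{2/N}hvv^*$. For $a\in\cG$,
\[
xa\approx_\epsilon v\,\phi\psi(a)\approx_{2/N}\phi\psi(a)\,v\approx_\epsilon ahv\approx_{2/N}ax.
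\]
Finally, sum \eqref{onecolour} over the colours, recalling that the elements $h$ add up to $1$ within $\epsilon$. The $4(M+1)$ contractions $x$ almost commute with $\cG$ and almost satisfy the relations of a cover, with errors tending to zero as $\epsilon\to0$ and $N\to\infty$. A diagonal argument completes the proof.
\end{proof}

\begin{lem}\label{cover}
There is $\kappa\in\mathbb N$ such that every positive contraction $s\in[F,F]$ has a $\kappa$-cover in $F$.
\end{lem}

\begin{proof}
Let $M=\dn(B)$, which is finite by Corollary \ref{linear}. Choose a separable unital $C^*$-subalgebra $S\subset F$ with $s\in[S,S]$, and let $E=C^*(B,S)$. Fix representing sequences for a countable dense subset of $E$. In the $\nu$th coordinate, apply Lemma \ref{good} to $B$, with tolerance $1/\nu$, on the entries of the first $\nu$ of these sequences. We obtain algebras $Q_0,\dots,Q_M$ of the kind in Lemma \ref{matrixcover}, and order zero maps
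\[
E\xrightarrow{\ \psi_i\ }Q_i\xrightarrow{\ \phi_i\ }B_\infty
\]
such that $\sum_i\phi_i\psi_i$ is the inclusion. Put $h_i=\psi_i(1)$. By \eqref{RN}, $\phi_i\psi_i(a)=\phi_i(h_i)a=a\phi_i(h_i)$. Multiplying by values of the supporting homomorphism of $\phi_i$ gives
\begin{equation}\label{module}
\phi_i(y\psi_i(a))=\phi_i(yh_i)a,\qquad\phi_i(\psi_i(a)y)=a\phi_i(h_iy)\qquad(a\in E,\ y\in Q_i).
\end{equation}

The algebra $C_i=C^*(1,\psi_i(B))$ is a quotient of the unitized cone over $B$, so $\dn(C_i)\le M+2$. We have $\psi_i(S)\subset Q_i\cap C_i'$, so $\psi_i(s)$ lies in the commutator ideal of $Q_i\cap C_i'$ by \eqref{comm}. Let $(y_{i,j})_j$ be a $4(M+3)$-cover of $\psi_i(s)$ in $Q_i\cap C_i'$, and put $x_{i,j}=\phi_i(y_{i,j}h_i)$.

These are square-zero contractions. By \eqref{module} they commute with $B$, and $|x_{i,j}|=\phi_i(|y_{i,j}|h_i)$ commutes with $s$. Moreover,
\[
\sum_{i,j}\big(|x_{i,j}|+|x_{i,j}^*|\big)\ge\sum_i\phi_i(h_i\psi_i(s))=\Big(\sum_i\phi_i(h_i^2)\Big)s\ge\frac{s}{M+1}.
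\]
In the last step we used that each $\phi_i(h_i^2)$ commutes with $s$, and that $\sum_i\phi_i(h_i^2)\ge\sum_i\phi_i(h_i)^2\ge1/(M+1)$ because $\sum_i\phi_i(h_i)=1$. Listing each $x_{i,j}$ exactly $M+1$ times gives a cover with $\kappa=4(M+1)^2(M+3)$.
\end{proof}

We fix this $\kappa$ for the rest of the section. The members of a cover need not commute with $s$. The Jordan--Wigner transformation corrects this once $s$ is averaged over commuting copies.

\begin{lem}\label{JW}
Let $s_1,\dots,s_\ell\in F$ be positive contractions with $\kappa$-covers $(x_{i,j})_j$ in $F$, and suppose that the algebras $C^*(s_i,x_{i,1},\dots,x_{i,\kappa})$ commute with one another. Put $\bar s=\frac1\ell\sum_is_i$. Then the algebra generated by the $x_{i,j}$ contains square-zero contractions $X_1,\dots,X_\kappa$ with
\[
\|[X_j,\bar s]\|\le\frac2{\sqrt\ell},\qquad\bar s\le\frac14+16\kappa\sum_j(X_j^*X_j+X_jX_j^*).
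\]
\end{lem}

\begin{proof}
Let $\eta=1/(16\kappa)$. Let $z_{i,j}$ be obtained from $x_{i,j}$ by replacing $|x_{i,j}|$ with $(|x_{i,j}|-\eta)_+$ in the polar decomposition. Since $u\le2\eta+(u-\eta)_+^2/\eta$ for $u\ge0$,
\begin{equation}\label{cut}
s_i\le\frac14+16\kappa\sum_j(z_{i,j}^*z_{i,j}+z_{i,j}z_{i,j}^*).
\end{equation}

Fix $j$ and drop it from the notation. The unitary $v_i=\exp(\pi\sqrt{-1}\min\{|x_i|/\eta,1\})$ commutes with $s_i$. We have $z_iv_i=-z_i$, and $v_iz_i=z_i$ because $|x_i|x_i=0$. The same identities hold for $v_i^*$. Put
\[
y_i=v_1\cdots v_{i-1}z_i,\qquad X=\ell^{-1/2}\sum_iy_i.
\]
Then $y_i^2=0$, and $y_i$ anticommutes with $y_{i'}$ and $y_{i'}^*$ for $i'\ne i$. Hence
\[
X^2=0,\qquad X^*X+XX^*=\frac1\ell\sum_i(z_i^*z_i+z_iz_i^*)\le1.
\]
Averaging \eqref{cut} over $i$ gives the stated inequality. Since $y_i$ commutes with $s_{i'}$ for $i'\ne i$, we have $\|[y_i,\bar s]\|\le2/\ell$, which gives the commutator estimate.
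\end{proof}

\subsection{Reduction to three commuting towers}
In the next lemma it is essential that $\kappa$ does not depend on the height.

\begin{lem}\label{dichotomy}
For every $P$ there are towers $f^0,\dots,f^d$ of height $P$ with total weight $1$, and a positive contraction $s\in F_0$ with a $\kappa$-cover in $F$, such that for all indices
\[
[s,f^i_k]=0,\qquad(1-s)[f^i_k,f^{i'}_{k'}]=0.
\]
\end{lem}

\begin{proof}
Let $G_P$ be the $C^*$-algebra of all tuples $(a_k)_{k\in\Z/P}$ in $(B^{(0)})_\infty$ satisfying \eqref{tower}. It carries the shift $(\sigma a)_k=a_{k+1}$, whose fixed points are the constant tuples with value in $F_0$. Choose towers $f^0,\dots,f^d\in G_P$ with total weight $1$. Let $D\subset G_P$ be the unital algebra generated by them and their shifts.

By reindexing, there is a second family of towers $\tilde f^0,\dots,\tilde f^d$ of height $P$ and total weight $1$, whose entries commute with the entries of all elements of $D$. Each
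\[
\Phi_i(a)=\sum_ka_k\tilde f^i_k
\]
is an order zero map $D\to F$. If $s\in[D,D]$ is fixed by $\sigma$, then $s=\sum_i\Phi_i(s)$ lies in $[F,F]$ by \eqref{comm}.

Take a quasicentral approximate unit of the ideal $[D,D]$ of $D$, and average it over the powers of $\sigma$. Its members lie in $F_0\cap[F,F]$, so they have $\kappa$-covers by Lemma \ref{cover}. They satisfy the two displayed relations asymptotically. Apply a diagonal argument to these elements together with their covers.
\end{proof}

\begin{prop}\label{three}
For every $p$ there are an order zero map $\theta:\cZ\to F$ and three towers of height $p$, all of whose entries commute, with total weight $1-\theta(1)$.
\end{prop}

\begin{proof}
Fix a continuous $\xi:[0,1]\to[0,1]$ that is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. Fix also $N\in\mathbb N$.

\emph{Step 1: approximate towers.} Let $\ell\in\mathbb N$, and put $q=N\ell(d+1)$ and $P=2^q(4\ell+1)$. Apply Lemma \ref{dichotomy} at height $P$. Reindexing repeatedly, we obtain $N\ell$ copies of the resulting data. The $\alpha$th copy consists of an element $s_\alpha$, a $\kappa$-cover of it, and towers $f^{\alpha,0},\dots,f^{\alpha,d}$. We arrange that the elements of $F$ in each copy commute with the algebra generated by all earlier copies. We also arrange that the tower entries in each copy commute with the earlier $s_\alpha$ and the earlier tower entries. This is possible because those elements lie in $(B^{(0)})_\infty$.

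Consider the subalgebra of $G_P$ generated by $1$, the constants $s_\alpha$, and all shifts of the $q$ elements $(1-s_\alpha)f^{\alpha,i}$. It is commutative and $\sigma$-invariant. Identify it with $C(\Omega)$, so that $\sigma(a)=a\circ\tau^{-1}$ for a homeomorphism $\tau$ with $\tau^P=\mathrm{id}$. Taking the $0$th entry is a $*$-homomorphism $\mu:C(\Omega)\to(B^{(0)})_\infty$ with $b\mu(a)=\mu(a\circ\tau^{-r})b$ for $b\in B^{(r)}$.

Divide the copies into $N$ groups of size $\ell$. Let $\bar s_1,\dots,\bar s_N$ be the averages of the $s_\alpha$ over these groups, and put
\[
e=\xi(\bar s_1)\cdots\xi(\bar s_N),\qquad Y=\{y\in\Omega:\min_\alpha s_\alpha(y)\le\tfrac34\}.
\]
The set $Y$ is closed and invariant. The function $e$ is invariant and equals $1$ off $Y$. For fixed $\alpha$, the functions $(1-s_\alpha)f^{\alpha,i}$ and their shifts add up to $1-s_\alpha$. So the restrictions of our $q$ functions to $Y$ satisfy the hypotheses of Lemma \ref{marker}. Let $(g^c_j)_j$, $c=0,1,2$, be the resulting $1/\ell$-ladders on $Y$. The functions $(1-e)g^c_j$ extend continuously by zero to $\Omega$. Define
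\[
h^c_k=\mu\Big((1-e)\sum_{j\equiv k\ (\mathrm{mod}\ p)}g^c_j\Big)\qquad(k\in\Z/p).
\]
These positive contractions commute, are orthogonal for fixed $c$, and have sum $1-e$. At each point of $Y$, at most two of the functions $g^c_j\circ\tau^{-1}-g^c_{j+1}$ ($j\in\Z$) are nonzero. Therefore
\[
\|bh^c_k-h^c_{k+r}b\|\le2|r|\,\|b\|/\ell\qquad(b\in B^{(r)}).
\]

\emph{Step 2: letting $\ell\to\infty$.} Apply Lemma \ref{JW} to each group. The number of elements $\bar s_a$, $X_{a,j}$ and $h^c_k$ does not depend on $\ell$. A diagonal argument therefore gives positive contractions $t_a\in F$ and square-zero contractions $X_{a,j}\in F$ ($1\le a\le N$, $1\le j\le\kappa$) such that:
\begin{enumerate}
\item the algebras $D_a=C^*(1,t_a,X_{a,1},\dots,X_{a,\kappa})$ commute with one another;
\item $t_a$ is central in $D_a$, and $t_a\le\frac14+16\kappa\sum_j(X_{a,j}^*X_{a,j}+X_{a,j}X_{a,j}^*)$;
\item $1-\xi(t_1)\cdots\xi(t_N)$ is the total weight of three towers of height $p$ with commuting entries.
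\end{enumerate}

\emph{Step 3: letting $N\to\infty$.} Let $U$ be the universal unital $C^*$-algebra generated by square-zero contractions $X_1,\dots,X_\kappa$ with
\[
\sum_j(X_j^*X_j+X_jX_j^*)\ge\frac1{64\kappa}.
\]
It is nonzero, since it maps onto $M_2$. It has no characters, since a character annihilates square-zero elements. It does not depend on $N$.

In the quotient of $D_a$ by the annihilator of $\xi(t_a)$ we have $t_a\ge\frac12$. By (2), this quotient receives a unital $*$-homomorphism from $U$. Following that map by multiplication by $\xi(t_a)$ gives an order zero map $U\to D_a$ that sends $1$ to $\xi(t_a)$. By (1), these maps combine into an order zero map
\[
\theta_N:U^{\otimes_{\max}N}\to F,\qquad\theta_N(1)=\xi(t_1)\cdots\xi(t_N).
\]
Regard the $\theta_N$ as $*$-homomorphisms on cones. Apply a diagonal argument to their values on a countable dense $*$-subring of the union of these cones, together with the towers in (3). We obtain an order zero map $\theta:U^{\otimes_{\max}\infty}\to F$ such that $1-\theta(1)$ is the total weight of three towers of height $p$ with commuting entries. By Theorem \ref{thmO2} and the remark after it, we may restrict $\theta$ to a unital copy of $\cZ$.
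\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{circle}
Let $B$ be a separable unital $C^*$-algebra with a circle action $\gamma$ satisfying $(\mathrm R_d)$, and suppose that $m=\dn(B\rtimes_\gamma\T)$ is finite. Then
\[
\dn(B)\le\min\{\,3m+10,\ 2(m+1)(d+1)-1\,\}.
\]
\end{thm}

\begin{proof}
The second bound is Corollary \ref{linear}; in particular $B$ is nuclear. Let $\ell\in\mathbb N$ and $p=8(4\ell+1)$, and take $\theta$ and three towers from Proposition \ref{three}.

Lemma \ref{marker}, applied to the coordinate functions $y^0_0,y^1_0,y^2_0$, gives three $1/\ell$-ladders on $Y_{2,p}$ with total weight $1$. By Lemma \ref{incoming}, the map $b\mapsto(1-\theta(1))b$ is approximated on $B^{(r)}$, within $3\sqrt{|r|/\ell}\,\|b\|$, by a sum of three maps $\rho_c\Gamma_c$. Each of these passes through an algebra of nuclear dimension at most $m+2$.

The map $b\mapsto\theta(1)b$ is the inclusion $B\to B\otimes\cZ$ followed by the order zero map $b\otimes z\mapsto b\theta(z)$. By Theorem \ref{thmO1}, $\dn(B\otimes\cZ)\le1$. Letting $\ell\to\infty$, Lemma \ref{criterion} gives $\dn(B)+1\le3(m+3)+2$.
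\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The gauge action on $\cT(\cH)$ has $(\mathrm R_d)$. By Theorem \ref{core}, $m\le2n+3$ in general and $m\le n$ under (QD). Apply Theorem \ref{circle}, and pass to the quotient $\cO(\cH)$.
\end{proof}

The algebra $A\rtimes_\alpha\Z$ is the Cuntz--Pimsner algebra of the module $A$ with its left action twisted by $\alpha$. Here $\K(\cF_p(\cH))$ is unital, so (QD) holds. This gives the bound $3\dn(A)+10$ stated in the introduction.

\section{Free products, $\cZ$-stability and classifiability}\label{apps}

The following is obtained in \cite[Section 5]{BTZ}, without a uniform bound, for finitely many copies of a finitely generated projective correspondence.

\begin{cor}
Suppose that $\dr(\cH)<\infty$. The reduced free product of finitely or countably many copies of $\cT(\cH)$, amalgamated over $A$ with respect to the vacuum expectations, has nuclear dimension at most $6\dn(A)+19$.
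\end{cor}

\begin{proof}
By a theorem of Speicher (see \cite[Proposition 5.2]{BTZ}), the free product is $\cT(\bigoplus\cH)$. Towers for $\cH$ are also towers for $\bigoplus\cH$, so Theorem \ref{main} applies.
\end{proof}

The next result needs neither nuclearity nor commuting towers.

\begin{prop}\label{Zstable}
If $A$ is $\cZ$-stable and $d=\dr(\cH)$ is finite, then $\cT(\cH)$ and $\cO(\cH)$ are $\cZ$-stable.
\end{prop}

\begin{proof}
Let $B=\cT(\cH)$. For separable algebras, $\cZ$-stability passes to stabilizations, hereditary subalgebras, quotients, extensions and inductive limits \cite{TW}. So every $C_J$ is $\cZ$-stable, by \eqref{union}.

Take $d+1$ towers of height $2\ell$ with total weight $1$, and let $J=\{j:|j|<\ell\}$. For each of these towers $f$ and each $a\in\{0,\ell\}$, form the row
\[
R=\big((1-|j|/\ell)^{1/2}f_{j+a}^{1/2}\big)_{j\in J}.
\]
The $2(d+1)$ elements $RR^*$ add up to $1$. By \eqref{tower} and orthogonality,
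\[
\|bR-R\,\delta_J(b)\|\le\sqrt{|r|/\ell}\,\|b\|\qquad(b\in B^{(r)}).
\]
Also, $R^*R$ is the product of $\diag(1-|j|/\ell)\in C_J$ and $\diag(f_{j+a})$, and the latter commutes with $C_J$. For a sufficiently central unital embedding $\lambda:\cZ\to C_J$, the map $z\mapsto R\lambda(z)R^*$ is therefore approximately order zero. It is approximately central when $\ell$ is large.

A diagonal argument gives $2(d+1)$ order zero maps $\cZ\to F$ whose values at $1$ add up to $1$. Since $1\in[\cZ,\cZ]$, \eqref{comm} shows that $F$ has no characters. As $F$ maps unitally to $B_\omega\cap B'$, Theorem \ref{thmO2} shows that $B$ is $\cZ$-stable. So is its quotient $\cO(\cH)$.
\end{proof}

\begin{cor}\label{dimone}
If $\dn(A)$ and $\dr(\cH)$ are finite and $A$ has no nonzero elementary ideal subquotient, then $\cT(\cH)$ and $\cO(\cH)$ have nuclear dimension at most one.
\end{cor}

\begin{proof}
By Theorem \ref{thmO1}, $A$ is $\cZ$-stable. Both algebras are then $\cZ$-stable by Proposition \ref{Zstable}, and nuclear by Theorem \ref{main}. Apply Theorem \ref{thmO1} again.
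\end{proof}

Finally, we remove (QD) from \cite[Corollary 6.5]{BTZ}. As there, a separable $C^*$-algebra is called \emph{classifiable} if it is simple and unital, has finite nuclear dimension, and satisfies the UCT.

\begin{cor}\label{classif}
If $A$ is classifiable and $\cH$ is any countably generated correspondence over $A$ with $\dr(\cH)<\infty$, then $\cO(\cH)$ is classifiable.
\end{cor}

\begin{proof}
Simplicity, which rests on a theorem of Schweizer, and the UCT are established in \cite[Section 6]{BTZ} without using (QD). Theorem \ref{main} supplies finite nuclear dimension.
\end{proof}

\end{document}
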